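\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tw}{\operatorname{tw}}

\title[A short proof for nine problems with bounded subdeterminants]
{A short proof for nine combinatorial problems with bounded subdeterminants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fiorini, Gollin, Huynh, Keil, Kwon, Oum, Sharma, and Weltge recently proved that
nine classical problems have polynomial-time algorithms when the subdeterminants
of their standard integer programs are bounded. We give a shorter and more
elementary proof, covering every formulation they consider.

Two arguments do most of the work. A deletion--contraction count shows that the
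treewidth of a graph is at most logarithmic in the number of vertex sets of its
cycles. This settles feedback vertex set and odd cycle transversal without grid
theorems. A single shortest path computation along breadth-first layers solves
dominating set, induced matching, and cluster vertex deletion, with no use of
mim-width, excluded minors, or chordal graphs.
\end{abstract}

\maketitle

\section{Introduction}
Call an integer matrix \emph{totally $\Delta$-modular} if all its
subdeterminants lie between $-\Delta$ and $\Delta$. A conjecture of
Shevchenko~\cite{She} asserts that, for fixed $\Delta$, integer programs with
such a coefficient matrix admit a polynomial-time algorithm. The case $\Delta=1$
is classical, and the case $\Delta=2$ is due to Artmann, Weismantel, and
Zenklusen~\cite{AWZ}. For larger $\Delta$, the known results concern special
families of programs. For example, Malyshev and Gribanov~\cite{MG} treated
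unweighted dominating set, and Fiorini, Joret, Weltge, and Yuditsky~\cite{FJWY}
treated programs with two nonzeros per row. Recently, Fiorini, Gollin, Huynh,
Keil, Kwon, Oum, Sharma, and Weltge added the following problems.

\begin{theorem}[{\cite[Theorem~1]{Source}}]\label{thm:main}
Fix a positive integer $\Delta$. Each problem below has a polynomial-time
algorithm for those instances whose natural integer program has a totally
$\Delta$-modular coefficient matrix:
\begin{itemize}
\item $k$-colorability and graph isomorphism,
\item feedback vertex set and odd cycle transversal,
\item dominating set, induced matching, and cluster vertex deletion,
\item the traveling salesman problem,
\item the Boolean 2-constraint satisfaction problem (max 2-CSP).
\end{itemize}
\end{theorem}

All but the first two problems carry rational weights. The programs are those
of~\cite{Source}, and we recall them as we go. Our aim is a simpler proof of
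Theorem~\ref{thm:main}. The table lists the ingredients of~\cite{Source} that we
no longer need.

\begin{center}\small
\begin{tabular}{@{}p{0.24\textwidth}p{0.45\textwidth}p{0.23\textwidth}@{}}
\toprule
Problem & No longer needed & Replaced by\\
\midrule
graph isomorphism & Luks's algorithm for bounded degree & greedy packing\\
\midrule
feedback vertex set & grid minor theorem & counting cycles\\
odd cycle transversal & grid theorem for odd minors, dynamic program on the
block-cut tree & the same count\\
\midrule
dominating set & algorithm for bounded mim-width & breadth-first layers\\
induced matching & excluded forest theorem, algorithm for independent packing &
the same layers\\
cluster vertex deletion & Erd\H{o}s--P\'osa theorem for holes, algorithm of Cao
and Li~\cite{CL} for chordal graphs & the same layers\\
\bottomrule
\end{tabular}
\end{center}

The count also resolves a point left open in~\cite[\S4]{Source}: the two cycle
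hitting problems are polynomially solvable as soon as their programs have
polynomially many distinct constraints (Proposition~\ref{prop:few}). For the
traveling salesman problem and max 2-CSP we shorten the determinant
computations. The original arguments for $k$-colorability and for the second
formulation of odd cycle transversal are already short, and we keep them.

Besides textbook theorems and algorithms on tree decompositions, we use one deep
result.

\begin{theorem}[{\cite[Theorem~1]{FJWY}}]\label{thm:two}
For fixed $\Delta$, one can solve $\max\{c^\intercal x: Ax\le b,\ x\in\Z^n\}$ in
polynomial time if $A$ is totally $\Delta$-modular and has at most two nonzero
entries in each row.
\end{theorem}

As in~\cite{Source}, it enters only for max 2-CSP and for the second formulation
of odd cycle transversal. Its difficulty cannot be avoided, because
Theorem~\ref{thm:main} implies the stable set theorem at the core
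of~\cite{FJWY}; see the end of Section~\ref{sec:csp}.

Throughout, graphs are simple, logarithms have base $2$, and $n$ is the number
of vertices of the graph $G=(V,E)$ at hand. All variables are binary. We omit
the rows for variable bounds, as unit rows do not affect total
$\Delta$-modularity. In the four covering problems we assume nonnegative
weights: otherwise, raise the negative weights to zero, solve, and add those
vertices to the solution.

We need three terms to describe submatrices. Square submatrices are
\emph{independent} if the rows of each vanish on the columns of all the others.
The \emph{trace} of a $0/1$-row on a set $Z$ of columns is the part of its
support that lies in $Z$. A square submatrix with columns
$\xi_1,\dots,\xi_\ell$ is an \emph{odd ring} if $\ell\ge2$, its rows read
$\pm\xi_i\pm\xi_{i+1}$ for $i\in\Z/\ell\Z$, and an odd number of these rows have
two equal signs. After scaling the rows to $\xi_i-\varepsilon_i\xi_{i+1}$, its
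determinant is $1-\prod_i\varepsilon_i=2$. Odd rings are the unbalanced holes
of~\cite{CCV}, and part~(a) below is the usual block-diagonal argument, as
in~\cite{GKS,MG,Source}.

\begin{lemma}\label{lem:det}
The following hold in every totally $\Delta$-modular matrix.
\begin{enumerate}
\item[(a)] A family of independent submatrices with determinants of absolute
value at least $2$ has at most $\log\Delta$ members.
\item[(b)] If every two-element subset of a column set $Z$ is the trace on $Z$
of a $0/1$-row, then $|Z|<3\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Independent submatrices are the blocks of a block-diagonal submatrix, which
gives~(a). In~(b), any three columns of $Z$ form an odd ring with the rows for
their three pairs. Disjoint triples give independent rings, so
$\lfloor|Z|/3\rfloor\le\log\Delta<\Delta$.
\end{proof}

\section{\texorpdfstring{$k$}{k}-colorability}
The task is to decide whether $G$ has a proper coloring with $k$ colors. This is
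easy for $k\le2$, so let $k\ge3$. The constraints are
\begin{equation}\label{eq:col}
x_{u,i}+x_{v,i}\le1\quad(uv\in E,\ i\in[k]),\qquad
\sum_{i=1}^k x_{v,i}=1\quad(v\in V).
\end{equation}
We follow~\cite[\S2]{Source}.

\begin{lemma}
If the matrix of~\eqref{eq:col} is totally $\Delta$-modular, then every family
of vertex-disjoint cycles in $G$ has at most $\log\Delta$ members.
\end{lemma}
\begin{proof}
Take a cycle of length $\ell$. If $\ell$ is odd, label all its edges $1$.
Otherwise cut it into three paths of positive length and label their edges $1$,
$2$, and $3$, respectively. For each edge $uv$ with label $i$, select the row
$x_{u,i}+x_{v,i}$ and its two columns. Also select the equation of each vertex
where the label changes. This is an odd ring of order $\ell$ or $\ell+3$.
Disjoint cycles give independent rings, so Lemma~\ref{lem:det}(a) applies.
\end{proof}

The Erd\H{o}s--P\'osa theorem~\cite{EP} says that a graph with at most $t$
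disjoint cycles becomes a forest after deleting a set $U$ whose size is bounded
by a function of $t$. We find $U$ by enumeration. If $k\ge|U|+2$, then $G$ is
$k$-colorable. Otherwise, we try every proper coloring of $G[U]$ and test
whether it extends to the forest, computing the feasible colors of each vertex
from the leaves upward.

\section{Graph isomorphism}
Let $G$ and $G'$ be $n$-vertex graphs with adjacency matrices $A$ and $A'$. The
program asks for a binary matrix $X$ with $AX=XA'$ whose row and column sums are
all $1$. The row of $AX=XA'$ indexed by $(u,v)\in V(G)\times V(G')$ is
\begin{equation}\label{eq:iso}
\sum_{a\in N_G(u)}x_{av}-\sum_{b\in N_{G'}(v)}x_{ub}=0.
\end{equation}
In~\cite[\S3]{Source}, a submatrix attached to a star is used to bound the
maximum degree. We pack many copies of that submatrix for stars with three
leaves.

\begin{lemma}
If the matrix of~\eqref{eq:iso} is totally $\Delta$-modular, then deleting at
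most $4\log\Delta$ vertices from one of $G,G'$ leaves a graph of maximum degree
at most $2$.
\end{lemma}
\begin{proof}
Let $u$ have distinct neighbors $a_1,a_2,a_3$ in $G$, and let $vb$ be an edge
of $G'$. On the four columns $x_{ub},x_{a_1v},x_{a_2v},x_{a_3v}$, the row
$(a_i,b)$ reads $x_{ub}-x_{a_iv}$ and the row $(u,v)$ reads
$\sum_i x_{a_iv}-x_{ub}$. These four rows sum to $2x_{ub}$, so their determinant
is $\pm2$. A row of~\eqref{eq:iso} vanishes on every column that differs from it
in both indices. Hence $t$ disjoint $K_{1,3}$-subgraphs of $G$ and $t$ disjoint
edges of $G'$ give $t$ independent submatrices, and $t\le\log\Delta$. Take a
maximal family of each kind and delete the vertices of the one with fewer
members.
\end{proof}

Say that a set $U$ is deleted from $G$; the other case is symmetric. Try every
injection $\varphi\colon U\to V(G')$ that preserves edges and non-edges. Label
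each vertex of $G-U$ by the image of its neighborhood in $U$, and each vertex of
$G'-\varphi(U)$ by its neighborhood in $\varphi(U)$. Then $\varphi$ extends to
an isomorphism exactly if the two labeled graphs are isomorphic. The components
of $G-U$ are paths and cycles, so we can match them greedily to those of
$G'-\varphi(U)$, trying at most $2n$ alignments for each pair.

\section{Feedback vertex set and odd cycle transversal}
Let $\mathcal C$ consist of all cycles of $G$ (feedback vertex set) or of all
odd cycles of $G$ (odd cycle transversal). In both cases the program is
\begin{equation}\label{eq:hit}
\min\Bigl\{w^\intercal x:\ \sum_{v\in V(C)}x_v\ge1\ \ (C\in\mathcal C)\Bigr\}.
\end{equation}
Let $m$ be its number of distinct rows, that is, the number of sets $V(C)$ with
$C\in\mathcal C$. We bound the treewidth in terms of $m$, using two basic facts.
Deleting a vertex lowers the treewidth by at most one, and the treewidth of two
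graphs glued along a clique is the larger of their treewidths. We write $H+uv$
for the graph $H$ with the edge $uv$ added if it is missing.

\begin{lemma}\label{lem:count}
If $e$ is an edge of a $2$-connected graph $G$, then the cycles through $e$ have
at least $2^{\tw(G)-2}$ distinct vertex sets.
\end{lemma}
\begin{proof}
We use induction on $n$. The claim holds for a triangle, so let $n\ge4$.

Suppose that $G$ is $3$-connected. Write $e=st$ and choose a neighbor $x\ne t$
of $s$. The graphs $G-x$ and $(G-s)+xt$ are $2$-connected and have treewidth at
least $\tw(G)-1$. The cycles through $e$ in the first graph avoid $x$. The
cycles through $xt$ in the second graph become cycles of $G$ through both $e$
and $x$ when $xt$ is replaced by the path $xst$. By induction, each kind
provides at least $2^{\tw(G)-3}$ vertex sets.

Otherwise, $G$ is the union of two edge-disjoint graphs $G_1,G_2$ with fewer
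vertices that share exactly two vertices $u,v$. Both graphs $H_i=G_i+uv$ are
$2$-connected, and one of them, say $H_1$, has treewidth at least $\tw(G)$. If
$uv\in E$, put this edge into $G_2$. If $e$ lies in $G_1$, let $e'=e$ and let
$P$ be any $u$--$v$ path in $G_2$. If $e$ lies in $G_2$, let $e'=uv$ and let $P$
be a $u$--$v$ path in $G_2$ through $e$. Such a path exists because any two
edges of $H_2$ lie on a common cycle. Replacing $uv$ by $P$, where it occurs,
turns each cycle of $H_1$ through $e'$ into a cycle of $G$ through $e$ with the
same vertices in $H_1$. Now apply induction to $H_1$ and $e'$.
\end{proof}

To pass to odd cycles, we encode each even cycle by two odd ones.

\begin{lemma}\label{lem:odd}
If the odd cycles of a $2$-connected non-bipartite graph $G$ have $m$ distinct
vertex sets, then all its cycles have at most $m^2n^2$ distinct vertex sets.
\end{lemma}
\begin{proof}
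Let $C$ be an even cycle. Call a path between two vertices of $C$ \emph{wrong}
if its length differs in parity from their distance in $C$. By Menger's theorem,
any two vertices have disjoint (possibly trivial) paths to an odd cycle, so they
are joined by paths of both parities. Thus a wrong path exists. A shortest one,
with ends $a$ and $b$, has no inner vertex on $C$ and is not an edge of $C$. It
forms odd cycles $C_1,C_2$ with the two $a$--$b$ paths of $C$, and
\[
V(C)=\bigl(V(C_1)\mathbin{\triangle}V(C_2)\bigr)\cup\{a,b\}.
\]
So there are at most $m+m^2\binom n2\le m^2n^2$ vertex sets in total.
\end{proof}

\begin{proposition}\label{prop:few}
Both problems can be solved in time polynomial in $m$ and the encoding length of
$(G,w)$.
\end{proposition}
\begin{proof}
We may assume $m\ge1$. Delete the edges of every block that contains no member
of $\mathcal C$; these are the bridges or the bipartite blocks, respectively.
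This does not change $\mathcal C$. By Lemmas~\ref{lem:count} and~\ref{lem:odd},
every remaining block, and hence the remaining graph, has treewidth at most
$2+2\log(mn)$.

For a graph of treewidth $t$, a tree decomposition of width $O(t)$ can be
computed in time $2^{O(t)}n^{O(1)}$; see~\cite{RS} or~\cite[Chapter~7]{Book}.
Given this decomposition, both weighted problems can be solved
deterministically in time $2^{O(t)}$ times a polynomial in the input length. For
feedback vertex set this is shown in~\cite{FLPS}. For odd cycle transversal it
is the usual dynamic program with three states per vertex: left, right, and
deleted~\cite{FHRV}. Finally, $2^{O(t)}=(mn)^{O(1)}$.
\end{proof}

The step from logarithmic treewidth to polynomial time is a familiar one; see,
for example,~\cite{ACHS,Bon}.

Now let the matrix of~\eqref{eq:hit} be totally $\Delta$-modular. The
Sauer--Shelah lemma~\cite{Sauer,Shelah} states that a $0/1$-matrix with $n$
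columns and more than $\sum_{i<d}\binom ni$ distinct rows has $d$ columns on
which every subset occurs as a trace. Lemma~\ref{lem:det}(b) rules this out for
$d=3\Delta$. Hence $m\le(n+1)^{3\Delta}$, and Proposition~\ref{prop:few} gives a
polynomial-time algorithm.

Odd cycle transversal has a second formulation, which minimizes
$\sum_v w(v)x_{vd}$ subject to
\[
x_{vl}+x_{vr}+x_{vd}=1\quad(v\in V),\qquad
x_{ul}+x_{vl}\le1,\quad x_{ur}+x_{vr}\le1\quad(uv\in E).
\]
As observed in~\cite[\S4]{Source}, $x_{vd}$ is the slack of the inequality
$x_{vl}+x_{vr}\le1$. Eliminating these slacks leaves a submatrix with two
nonzeros per row, and Theorem~\ref{thm:two} applies.

\section{Dominating set, induced matching, and cluster vertex deletion}
We associate two $0/1$-matrices with $G$, both with column set $V$. The rows of
$A_G$ are the incidence vectors of the closed neighborhoods $N[v]$. The rows of
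$B_G$ are those of the induced three-vertex paths. Consider the programs
\begin{equation}\label{eq:three}
\min\{w^\intercal x:A_Gx\ge\one\},\qquad
\max\{w^\intercal x:A_Gx\le\one\},\qquad
\min\{w^\intercal x:B_Gx\ge\one\}.
\end{equation}
The first is dominating set. The second is induced matching when $G$ is the line
graph of the input graph. The third is cluster vertex deletion: a set $D$ is
feasible exactly if every component of $G-D$ is a clique. Fix one of these
programs and assume that its matrix is totally $\Delta$-modular. Components can
be treated separately, so let $G$ be connected.

Both matrices have the same obstructions. For $s\ge3$, an \emph{$s$-fork} is a
vertex set of one of two kinds:
\begin{itemize}
\item a vertex together with pairwise non-adjacent neighbors $q_1,\dots,q_s$;
\item a clique $\{q_1,\dots,q_s\}$ together with further vertices
$p_1,\dots,p_s$ such that $p_iq_j\in E$ exactly when $i=j$. The edges among the
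$p_i$ are arbitrary.
\end{itemize}
Forks include the stars, nets, and prisms that Malyshev and Gribanov~\cite{MG}
excluded for dominating set.

\begin{lemma}\label{lem:fork}
There is no $3\Delta$-fork in $G$. Moreover, a family of disjoint $3$-forks with
no edges between them has at most $\log\Delta$ members.
\end{lemma}
\begin{proof}
In an $s$-fork, every pair $\{q_i,q_j\}$ is the trace on $\{q_1,\dots,q_s\}$ of
an induced three-vertex path inside the fork. For $s=3$ these paths give an odd
ring. So for $B_G$ both claims follow from Lemma~\ref{lem:det}.

The principal submatrix of $A_G$ on an $s$-fork is
\[
\begin{pmatrix}1&\one^\intercal\\ \one&I\end{pmatrix}
\qquad\text{or}\qquad
\begin{pmatrix}\one\one^\intercal&I\\ I&M\end{pmatrix},
\]
where $M$ is a $0/1$-matrix with ones on the diagonal. The first determinant is
$1-s$. The second is
$\pm\det(I-\one\one^\intercal M)=\pm(1-\one^\intercal M\one)$. Both have
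absolute value at least $s-1$, so $s\le\Delta+1<3\Delta$. Disjoint forks with no
edges between them give independent submatrices, and Lemma~\ref{lem:det}(a)
yields the second claim.
\end{proof}

A set $Y\subseteq V$ is \emph{irredundant}~\cite{CHM} if
$N[y]\not\subseteq N[Y\setminus\{y\}]$ for every $y\in Y$. A clique of size
$3\Delta$ in such a set would form a $3\Delta$-fork with the vertices witnessing
these non-inclusions. By Ramsey's theorem, there is therefore an increasing
function $\rho$, depending only on $\Delta$, such that
\begin{equation}\label{eq:irr}
|Y|\le\rho(\alpha(Y))\qquad\text{for every irredundant set }Y.
\end{equation}
Here $\alpha(Y)$ is the largest size of a stable set contained in $Y$.

Choose any root vertex and let $L_0,\dots,L_h$ be the layers of vertices at
distance $0,\dots,h$ from it. Put $L_i=\emptyset$ for all other $i$. Give each
$v\in L_i$ with $i\ge1$ a \emph{parent} $v'\in L_{i-1}$ adjacent to it. The case
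distinction in the next proof adapts the analysis of \{claw, net\}-free graphs
in~\cite[\S5]{Source}. For related work on path decompositions of graphs without
a large induced star, see~\cite{HJ}.

\begin{lemma}\label{lem:layers}
There is a constant $a=a(\Delta)$ with $\alpha(L_i)\le a$ for all $i$.
\end{lemma}
\begin{proof}
We have $\alpha(L_0)=1$. It suffices to bound $\alpha(L_i)$ in terms of
$\alpha(L_{i-1})$, and to bound the number of indices at which $\alpha(L_i)$
increases.

Let $S\subseteq L_i$ be stable, where $i\ge1$, and let $Y\subseteq L_{i-1}$ be
minimal with $S\subseteq N[Y]$. Then $Y$ is irredundant, and each of its
vertices has fewer than $3\Delta$ neighbors in $S$ by Lemma~\ref{lem:fork}.
Hence $\alpha(L_i)\le3\Delta\,\rho(\alpha(L_{i-1}))$.

Now suppose that $i\ge3$ and $\alpha(L_i)>\alpha(L_{i-1})$. Then two distinct
non-adjacent vertices $x,y\in L_i$ have equal or adjacent parents. If $x$ and
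$y$ have a common neighbor $u\in L_{i-1}$, then $u$ has the pairwise
non-adjacent neighbors $x,y,u'$. Otherwise $x'y'\in E$ and $xy',yx'\notin E$.
Let $z$ be the parent of $x'$. If $y'z\notin E$, then $x'$ has the pairwise
non-adjacent neighbors $x,y',z$. If $y'z\in E$, then the triangle $x'y'z$ forms
a fork with $x,y,z'$. In every case, $L_{i-3}\cup\dots\cup L_i$ contains a
$3$-fork.

Forks found at indices that differ by at least $5$ are disjoint and have no
edges between them. By Lemma~\ref{lem:fork}, there are at most $2+5\log\Delta$
increases.
\end{proof}

\begin{lemma}\label{lem:lists}
In polynomial time, one can compute families $\mathcal F_i$ of subsets of $L_i$
such that some optimal solution $D$ satisfies $D\cap L_i\in\mathcal F_i$ for
all $i$.
\end{lemma}
\begin{proof}
In the two minimization problems, choose $D$ optimal and inclusion-wise minimal.
A minimal dominating set is irredundant. So is every feasible solution of the
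second program, since it is stable. In these two cases, \eqref{eq:irr} lets us
take all subsets of $L_i$ of size at most $\rho(a)$.

Consider cluster vertex deletion. Say that a vertex of $D$ \emph{splits} a set
if it has both a neighbor and a non-neighbor there. For each component $Q$ of
$G-D$, choose a minimal nonempty set $W_Q\subseteq Q$ that is split by every
vertex of $D$ that splits $Q$. In particular, every vertex of $D$ with a
neighbor in $Q$ has one in $W_Q$. If $|W_Q|\ge2$ and $q\in W_Q$, then by
minimality some $p\in D$ splits $W_Q$ but not $W_Q\setminus\{q\}$. Then
$\{p,q,r\}$ induces a path for every $r\in W_Q\setminus\{q\}$. So all pairs in
$W_Q$ are traces, and $|W_Q|<3\Delta$ by Lemma~\ref{lem:det}(b).

At most $3a$ components of $G-D$ meet $L_{i-1}\cup L_i\cup L_{i+1}$. Let $W$ be
the union of their sets $W_Q$. We claim that
\begin{equation}\label{eq:trace}
D\cap L_i=\{v\in L_i:\ G[W\cup\{v\}]\text{ has an induced three-vertex path}\}.
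\end{equation}
If $v\notin D$, there is no such path, since $W\cup\{v\}$ avoids $D$. If
$v\in D\cap L_i$, then by minimality of $D$ the vertex $v$ splits a component of
$G-D$ or has neighbors in two of them. These components meet
$L_{i-1}\cup L_i\cup L_{i+1}$. Hence $v$ splits one of the sets $W_Q$ that make
up $W$ or has neighbors in two of them, which gives the path. This
proves~\eqref{eq:trace}, so we list its right-hand side for every $W\subseteq V$
with $|W|\le9a\Delta$.
\end{proof}

Every row in~\eqref{eq:three} is supported in a closed neighborhood, and thus in
three consecutive layers. Form an acyclic digraph on the triples $(i,X,Y)$ with
$-1\le i\le h$, $X\in\mathcal F_{i-1}$, and $Y\in\mathcal F_i$. Add an arc of
length $w(Z)$ from $(i,X,Y)$ to $(i+1,Y,Z)$ if $X\cup Y\cup Z$ satisfies all
constraints supported in $L_{i-1}\cup L_i\cup L_{i+1}$. Each path from
$(-1,\emptyset,\emptyset)$ to level $h$ describes a feasible solution whose
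weight is the length of the path. By Lemma~\ref{lem:lists}, an optimal solution
arises in this way. So a shortest path, or a longest one for the second program,
solves the problem.

\section{Traveling salesman problem}
Here one seeks a cheapest \emph{tour}, that is, a cycle through all vertices
of $G$. Five formulations are considered in~\cite[\S8]{Source}. As noted there,
those of Miller, Tucker, and Zemlin~\cite{MTZ} and of Gavish and
Graves~\cite{GG} contain a coefficient of absolute value at least $n-1$, so that
$n\le\Delta+1$. The two formulations of Dantzig, Fulkerson, and
Johnson~\cite{DFJ} have a variable for each edge. Besides the equations
$x(\delta(v))=2$, they require, for all $\emptyset\ne S\subsetneq V$,
\[
x(\delta(S))\ge2\quad\text{(cut version)}\qquad\text{or}\qquad
x(E(S))\le|S|-1\quad\text{(subtour version)},
\]
where $\delta(S)$ and $E(S)$ consist of the edges with one and with two ends
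in $S$.

The formulation of Claus~\cite{Claus} replaces each edge by two opposite arcs
and fixes a source $s$. It has variables $x_a$ and $y^t_a$ for all arcs $a$ and
vertices $t\ne s$, and the constraints
\[
x(\delta^+(v))=x(\delta^-(v))=1,\qquad y^t_a-x_a\le0,\qquad
y^t(\delta^+(v))-y^t(\delta^-(v))=b^t_v
\]
for all $v$, $a$, and $t$. Here $\delta^+(v)$ and $\delta^-(v)$ are the sets of
arcs leaving and entering $v$, and $b^t$ is the right-hand side for a unit
$s$--$t$ flow.

\begin{lemma}
If $G$ has a tour and the matrix of one of the last three formulations is
totally $\Delta$-modular, then $n<6\Delta$.
\end{lemma}
\begin{proof}
Fix a tour and assume $n\ge5$. For the cut version, let $Z$ be the edge set of
the tour. Deleting any two edges of $Z$ leaves two paths, and the cut between
these paths has the two edges as its trace. For the subtour version, let $Z$ be
a matching of size $\lfloor n/2\rfloor$. Any two of its edges are the trace of
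$E(S)$, where $S$ consists of their four ends. In both cases
Lemma~\ref{lem:det}(b) gives $|Z|<3\Delta$.

For Claus's formulation, we note that the submatrix chosen in~\cite[\S8]{Source}
is an odd ring. Fix distinct vertices $t,t'\ne s$. For consecutive vertices
$u,v,z$ of the tour, put $a=(u,v)$, $b=(v,u)$, and $c=(v,z)$. Take the columns
\[
x_b,\quad y^t_b,\quad y^t_a,\quad x_a,\quad y^{t'}_a,\quad y^{t'}_c,\quad x_c .
\]
Successive columns are joined, with opposite signs, by an inequality of the form
$y-x\le0$ or by a flow equation at $v$. The outdegree equation of $v$ reads
$x_c+x_b$ and closes the ring. These rows involve only arcs incident with $v$.
So $\lfloor n/2\rfloor$ pairwise non-consecutive vertices of the tour give
independent odd rings, and $\lfloor n/2\rfloor\le\log\Delta$.
\end{proof}

For each of the five formulations, we may thus report infeasibility if
$n\ge6\Delta$ and enumerate all tours otherwise.

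\section{2-constraint satisfaction problem}\label{sec:csp}
An instance of max 2-CSP consists of Boolean variables and of clauses $c$ with
weights $w(c)\ge0$, each clause being a predicate of two distinct variables. The
goal is to satisfy clauses of maximum total weight. The program has an
additional variable $z_c$ for each clause and maximizes $\sum_c w(c)z_c$. A
\emph{literal} is an expression $x$ or $1-x$. A clause that equals a constant or
a literal $p$ contributes the row $z_c-p\le0$. Every other clause has one of the
following forms, for literals $p,q$ of its two variables, and contributes the
rows shown:
\begin{align*}
p\wedge q:&\quad z_c-p\le0,\quad z_c-q\le0;\\
p\vee q:&\quad z_c-p-q\le0;\\
p\oplus q:&\quad z_c-p-q\le0,\quad z_c+p+q\le2.
\end{align*}
Assume that the matrix is totally $\Delta$-modular. Following the plan
of~\cite[\S9]{Source}, we reduce to Theorem~\ref{thm:two} by rewriting the OR
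clauses and guessing variables of XOR clauses. The rewriting needs no new
variables.

\begin{lemma}\label{lem:or}
Let $c$ be the clause $p\vee q$. Replace its objective term by $w(c)(p+z_c)$ and
its row by $z_c+p\le1$ and $z_c-q\le0$. This preserves total $\Delta$-modularity
and the best objective value of each truth assignment.
\end{lemma}
\begin{proof}
The second claim follows from $p\vee q=p+\min\{1-p,q\}$. For the first, let $M$
be a nonsingular square submatrix of the new matrix. Suppose that $M$ contains
the column $z_c$ and both new rows. Subtract the first new row from the second,
which then agrees with the old row outside the column $z_c$, and expand along
that column. If $M$ contains the column $z_c$ and only one new row, expand along
the column at once. If $M$ omits the column $z_c$, expand along each new row
in $M$. Each expansion uses a single entry $\pm1$, and what remains is a
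possibly empty submatrix of the old matrix.
\end{proof}

The two rows of an XOR clause $c$ form an odd ring on $z_c$ and one variable of
$c$. Clauses on disjoint pairs of variables give independent rings. So a maximal
family of such clauses involves a set $U$ of at most $2\log\Delta$ variables,
and every XOR clause has a variable in $U$. Apply Lemma~\ref{lem:or} to all OR
clauses and try each of the at most $\Delta^2$ assignments of $U$. Deleting the
columns of $U$ leaves at most two nonzeros per row, so Theorem~\ref{thm:two}
solves each resulting program. This completes the proof of
Theorem~\ref{thm:main}.

Finally, we explain why~\cite{FJWY} cannot be bypassed. Weighted stable set in a
graph $G$ is the instance of max 2-CSP with a clause $x_v$ of weight $w(v)\ge0$
for each vertex, and a clause $(1-x_u)\vee(1-x_v)$ of weight $w(V)+1$ for each
edge. The columns $z_c$ are unit vectors. Removing them, and then the unit rows,
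leaves the edge-vertex incidence matrix of $G$. That matrix is totally
$2^t$-modular if $G$ has at most $t$ disjoint odd cycles~\cite{GKS}. So
Theorem~\ref{thm:main} gives a polynomial-time algorithm for weighted stable set
in these graphs, which is the problem to which~\cite{FJWY} reduces
Theorem~\ref{thm:two}.

\begin{thebibliography}{99}\small

\bibitem{ACHS} T.~Abrishami, M.~Chudnovsky, S.~Hajebi, and S.~Spirkl,
\emph{Induced subgraphs and tree decompositions III. Three-path-configurations
and logarithmic treewidth}, arXiv:2109.01310.

\bibitem{AWZ} S.~Artmann, R.~Weismantel, and R.~Zenklusen, \emph{A strongly
polynomial algorithm for bimodular integer linear programming}, STOC 2017,
1206--1219.

\bibitem{Bon} M.~Bonamy, \'E.~Bonnet, H.~D\'epr\'es, L.~Esperet, C.~Geniet,
C.~Hilaire, S.~Thomass\'e, and A.~Wesolek, \emph{Sparse graphs with bounded
induced cycle packing number have logarithmic treewidth}, arXiv:2206.00594.

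\bibitem{CL} Y.~Cao and P.~Li, \emph{Cluster vertex deletion on chordal graphs},
arXiv:2604.20457.

\bibitem{Claus} A.~Claus, \emph{A new formulation for the travelling salesman
problem}, SIAM J. Algebraic Discrete Methods 5 (1984), 21--25.

\bibitem{CHM} E.~J. Cockayne, S.~T. Hedetniemi, and D.~J. Miller,
\emph{Properties of hereditary hypergraphs and middle graphs}, Canad. Math.
Bull. 21 (1978), 461--468.

\bibitem{CCV} M.~Conforti, G.~Cornu\'ejols, and K.~Vu\v{s}kovi\'c,
\emph{Balanced matrices}, Discrete Math. 306 (2006), 2411--2437.

\bibitem{Book} M.~Cygan, F.~V. Fomin, \L.~Kowalik, D.~Lokshtanov, D.~Marx,
M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh, \emph{Parameterized Algorithms},
Springer, 2015.

\bibitem{DFJ} G.~Dantzig, R.~Fulkerson, and S.~Johnson, \emph{Solution of a
large-scale traveling-salesman problem}, Oper. Res. 2 (1954), 393--410.

\bibitem{EP} P.~Erd\H{o}s and L.~P\'osa, \emph{On independent circuits contained
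in a graph}, Canad. J. Math. 17 (1965), 347--352.

\bibitem{Source} S.~Fiorini, J.~P. Gollin, T.~Huynh, S.~Keil, O.~Kwon, S.~Oum,
R.~Sharma, and S.~Weltge, \emph{Combinatorial optimization with bounded
subdeterminants}, arXiv:2611.13065.

\bibitem{FHRV} S.~Fiorini, N.~Hardy, B.~Reed, and A.~Vetta, \emph{Planar graph
bipartization in linear time}, Discrete Appl. Math. 156 (2008), 1175--1180.

\bibitem{FJWY} S.~Fiorini, G.~Joret, S.~Weltge, and Y.~Yuditsky, \emph{Integer
programs with bounded subdeterminants and two nonzeros per row}, J. ACM 72
(2025); arXiv:2106.05947.

\bibitem{FLPS} F.~V. Fomin, D.~Lokshtanov, F.~Panolan, and S.~Saurabh,
\emph{Representative families of product families}, ACM Trans. Algorithms 13
(2017); arXiv:1402.3909.

\bibitem{GG} B.~Gavish and S.~C. Graves, \emph{The travelling salesman problem
and related problems}, working paper, Operations Research Center, MIT, 1978.

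\bibitem{GKS} J.~W. Grossman, D.~M. Kulkarni, and I.~E. Schochetman, \emph{On
the minors of an incidence matrix and its Smith normal form}, Linear Algebra
Appl. 218 (1995), 213--224.

\bibitem{HJ} R.~Hickingbotham and G.~Joret, \emph{Induced forest minor theorem
for graphs without an induced star}, arXiv:2609.10406.

\bibitem{MG} D.~S. Malyshev and D.~V. Gribanov, \emph{The computational
complexity of dominating set problems for instances with bounded minors of
constraint matrices}, Discrete Optim. 29 (2018), 103--110.

\bibitem{MTZ} C.~E. Miller, A.~W. Tucker, and R.~A. Zemlin, \emph{Integer
programming formulation of traveling salesman problems}, J. ACM 7 (1960),
326--329.

\bibitem{RS} N.~Robertson and P.~D. Seymour, \emph{Graph minors. XIII. The
disjoint paths problem}, J. Combin. Theory Ser. B 63 (1995), 65--110.

\bibitem{Sauer} N.~Sauer, \emph{On the density of families of sets}, J. Combin.
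Theory Ser. A 13 (1972), 145--147.

\bibitem{Shelah} S.~Shelah, \emph{A combinatorial problem; stability and order
for models and theories in infinitary languages}, Pacific J. Math. 41 (1972),
247--261.

\bibitem{She} V.~N. Shevchenko, \emph{Qualitative Topics in Integer Linear
Programming}, American Mathematical Society, 1997.

\end{thebibliography}

\end{document}
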